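\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\renewcommand{\d}{\partial}
\theoremstyle{plain}
\newtheorem*{main}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Galois cohomology of a Stein surface is Koszul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 We prove the Koszulity conjecture of Positselski and Vishik, at every
prime, for the field of meromorphic functions on any connected normal
Stein surface, and for the function field of any curve over a pseudo
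algebraically closed field.
 In both cases, every ideal of the Galois cohomology algebra generated
in degree one has a linear resolution.
 The freeness conjectures of Bogomolov and Positselski are proved for
the same fields.
 The conjectures for arbitrary fields are not settled here.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

 A positively graded algebra $A$ over the field $\Z/l$ is \emph{Koszul}
if $\Tor^A_{ij}(\Z/l,\Z/l)=0$ for $i\ne j$.
 It is \emph{universally Koszul} if $\Tor^A_{ij}(A/I,\Z/l)=0$ for
$i\ne j$ and every ideal $I$ generated by a subspace of~$A_1$.

 Let $l$ be a prime and $F$ a field containing a primitive $l$-th root
of unity.
 Write $G_F$ for its absolute Galois group, $G_F^{(l)}$ for the maximal
pro-$l$ quotient, and $H^*(F)=H^*(G_F,\Z/l)$.
 The \emph{Koszulity conjecture}~\cite{PV,Partin} asserts that $H^*(F)$
is Koszul.
 According to Positselski's paper~\cite{Pqf}, this means that
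the cochain DG-algebra of $G_F$ is a $K(\pi,1)$ and is quasi-formal.
 Three related conjectures go with it.
\begin{itemize}
\item The algebra $H^*(F)$ is universally Koszul~\cite{MPPT}.
\item The maximal pro-$l$ Galois group of the field $\sqrt[l^\infty]{F}$,
obtained by adjoining all $l$-power roots of all elements of $F$, is
free~\cite{Bog,Pbogom}.
\item If $l$ is odd or $\sqrt{-1}\in F$, then the kernel $J_F$ of
the map $\Lambda^*H^1(F)\to H^*(F)$ is a Koszul module over
the exterior algebra, that is, its $\Tor_i$ with $\Z/l$ is
concentrated in degree~$i+2$ \cite{Pbogom}.
\end{itemize}

 Koszulity is known for local and global fields~\cite{Pnum} and for
fields of virtual cohomological dimension at most one~\cite{PQ}.
 It is also known when $G_F^{(l)}$ is finitely generated, by
Pstr\k{a}gowski's proof of the elementary type conjecture~\cite{Pst}
together with~\cite{MPQT}; the first two conjectures in the list then
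follow from~\cite{MPPT,QW}.
 This paper treats two further classes of fields of cohomological
dimension at most two.
 Their Galois groups are in general infinitely generated.

\begin{main}
 Let $l$ be any prime, and let $F$ be either
\begin{enumerate}
\item[(S)] the field $\M(X)$ of meromorphic functions on a connected
normal Stein space $X$ of dimension~$2$; or
\item[(P)] a function field in one variable over a pseudo algebraically
closed field containing a primitive $l$-th root of unity.
\end{enumerate}
 Then the following assertions hold.
\par\textup{(a)} The algebra $H^*(F)$ is universally Koszul.
\par\textup{(b)} The field $\sqrt[l^\infty]{F}$ has cohomological
$l$-dimension at most~$1$, and its maximal pro-$l$ Galois group is free.
\par\textup{(c)} In the case\/ \textup{(P)}, if $l$ is odd or
$\sqrt{-1}\in F$, then $J_F$ is a Koszul module.
\end{main}

 Thus the theorem applies to the field of meromorphic functions
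on~$\C^2$, and to function fields of curves over pseudo-finite fields
containing the root of unity.
 By~\cite[Theorem~4.3]{Pqf}, part~(a) implies that all the tensor
Massey products in $H^*(F)$ vanish.
 By~\cite[Theorem~4.2]{Pbogom}, it implies that the graded group
coalgebra of $G_F^{(l)}$ is Koszul and quadratic dual to~$H^*(F)$.
 In the case~(S), part~(b) shows that the closed commutator subgroups
of $G_F^{(l)}$ and of a Sylow $l$-subgroup of $G_F$ are free, as
Bogomolov's conjecture predicts.

 Part~(a) is deduced from the following property of the field~$F$:
\begin{equation} \tag{N} \label{N}
\parbox{.82\textwidth}{\em for every $a\in F^*$, the group $H^2(F)$ is
generated by the symbols $\{n,c\}$ in which $n$ is a norm from
$F(\sqrt[l]a)$.}
\end{equation}
 The deduction is an instance of the method of Koszul
filtrations~\cite{CTV,MPPT}.
 To prove~\eqref{N}, we kill the ramification of a Brauer class by
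a Kummer extension and then apply a Hasse principle.
 This way of splitting Brauer classes on surfaces comes
from~\cite{FS,Sal,CTOP}.
 The Hasse principle is due to Efrat~\cite{Efr} in the case~(P), and
the cohomological dimension and the Brauer group of the fields~(S) were
studied by Benoist~\cite{Ben}.

 What is added here is that the Kummer generator can be taken to be
a norm from a prescribed cyclic extension.
 This is a real constraint, as such a norm cannot ramify along an inert
curve.
 On a surface it has to reproduce the residues of the class along these
curves instead, which imposes compatibility conditions along the branch
locus.
 On a Stein surface there may be infinitely many such conditions.
 We show that subtracting $l-1$ explicit symbols fulfills all of them.

 These results fall short of the Koszulity conjecture for arbitrary
fields.
 In particular, they do not cover the field $\C(x,y)$;
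Remark~\ref{algebraic} identifies the step that fails there.

\section{Generation by Norms Implies Koszulity}

 We fix a primitive $l$-th root of unity, identify $H^1(F)$ with
$F^*/F^{*l}$ and $H^2(F)$ with the $l$-torsion in $\Br(F)$, and
denote the product of $a$, $b\in H^1(F)$ by $\{a,b\}$.
 The algebra $H^*(F)$ is generated by $H^1(F)$ \cite{Voev}.
 The following facts can be found in~\cite{GS}.
 One has $\{a,n\}=0$ if and only if $n$ is a norm from $F(\sqrt[l]a)$.
 A class in $H^2(F)$ vanishes over $F(\sqrt[l]n)$ if and only if it
has the form~$\{n,c\}$.
 For a discrete valuation~$v$ with residue field~$\kappa$ of
characteristic different from~$l$, the residue map
$\d_v\colon H^2(F)\to H^1(\kappa)$ takes $\{f,g\}$ to the reduction of
$(-1)^{v(f)v(g)}g^{v(f)}f^{-v(g)}$.
 Under an extension of discretely valued fields, the residue is
restricted to the new residue field and multiplied by the ramification
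index.

 For a graded-commutative algebra $A$ and $a\in A_1$, put
$a^\perp=\{b\in A_1\mid ab=0\}$.
 The property~\eqref{N} says that $A=H^*(F)$ satisfies the hypothesis
of the next theorem.

\begin{thm} \label{criterion}
 Let $A=\Z/l\oplus A_1\oplus A_2\oplus\dotsb$ be a graded-commutative
algebra generated by~$A_1$.
 Assume that $A_2=a^\perp A_1$ for all $a\in A_1$.
 Then $A_3=0$, and $A$ is universally Koszul.
\end{thm}

\begin{proof}
 We have $aA_2=0$ for all $a\in A_1$, so $A_3=0$.
 Let us show by induction on~$i$ that $\Tor_i^A(A/I,\Z/l)$ is
concentrated in degree~$i$ for all ideals $I$ generated in degree~$1$.
 This is clear for $i=0$.
 For $i\ge1$, the space in question is $\Tor_{i-1}^A(I,\Z/l)$.
 As $\Tor$ commutes with filtered inductive limits, we can assume that
$I$ is generated by linearly independent elements $a_1,\dots,a_r\in A_1$.

 Put $I_s=(a_1,\dots,a_s)$.
 The module $I_s/I_{s-1}$ is $A/J_s$ with the generator placed in
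degree~$1$, where $J_s=\{x\in A\mid xa_s\in I_{s-1}\}$.
 The ideal $J_s$ is proper and contains~$a_s^\perp$.
 Hence its component of degree~$1$ generates the whole of $A_2$, and
so $J_s$ is generated in degree~$1$.
 By the induction assumption, $\Tor^A_{i-1}(I_s/I_{s-1},\Z/l)$ is
concentrated in degree~$i$ for every~$s$.
\end{proof}

\section{Curves over Pseudo Algebraically Closed Fields}

 A field $k$ is \emph{pseudo algebraically closed} (PAC) if every
geometrically integral variety over~$k$ has a rational point.
 Algebraic extensions of PAC fields are PAC, and their Brauer groups
vanish~\cite{FJ}.
 In particular, the norm map of any finite Galois extension of
a PAC field is surjective.

 Let $F$ be a field of the class~(P), with the constant field~$k$.
 A purely inseparable extension changes neither $G_F$ nor
the subgroup corresponding to $\sqrt[l^\infty]{F}$, so we assume
that $k$ is perfect.
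 By a \emph{point} of $F$ we mean a closed point of its smooth
projective model.
 The following lemma is contained in~\cite{Efr}.

\begin{lem} \label{pac-hasse}
 Let $E$ be a finite extension of~$F$.
 A class in $H^2(E)$ with zero residue at every point of $E$ is zero.
\end{lem}

\begin{proof}
 The class lies in $\Br(C)$, where $C$ is the smooth projective model
of~$E$.
 Let $k'$ be the constant field of $E$ and $J$ the Jacobian of~$C$.
 By Tsen's theorem, there is an exact sequence
$\Br(k')\to\Br(C)\to H^1(k',\Pic C_{\bar k})$.
 As $k'$ is PAC, we have $\Br(k')=0$ and
$\Pic C_{\bar k}\simeq J(\bar k)\oplus\Z$, and all $J$-torsors are
trivial.
 So $\Br(C)=0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem in the case \textup{(P)}]
 Part~(a): let $a\in F^*$ be not an $l$-th power, $E=F(\sqrt[l]a)$,
and $\alpha\in H^2(F)$.
 At each of the finitely many points $x$ with $\d_x\alpha\ne0$,
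choose a local norm $n_x$ from $E$ in the completion $F_x$ as follows.
 If $x$ splits in $E$, take a uniformizer.
 If $x$ ramifies, take $n_x=-a$.
 If $x$ is inert, take a unit whose reduction represents $\d_x\alpha$;
every unit is a norm in this case, because the norm map of the residue
fields is surjective.

 By weak approximation in $E$, there is $n\in N_{E/F}(E^*)$ congruent
to $n_x$ modulo $F_x^{*l}$ for all these~$x$.
 Over $F(\sqrt[l]n)$ all the residues of $\alpha$ vanish: by
ramification in the first two cases, and by the extension of
the residue field in the third one.
 Lemma~\ref{pac-hasse} shows that $\alpha=\{n,c\}$.
 So \eqref{N} holds and Theorem~\ref{criterion} applies.

 Part~(b): let $E/F$ be finite and $\alpha\in H^2(E)$.
 Choose $c\in F$ which is a uniformizer at all the points of $F$ below
the points where $\alpha$ has a nonzero residue, and let $l^m>[E:F]$.
 The ramification indices of $E(\sqrt[l^m]c)/E$ at the latter points
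are divisible by~$l$, so $\alpha$ vanishes over this field.
 Hence $H^2$ vanishes for all finite extensions of
$\sqrt[l^\infty]{F}$, and this field has cohomological $l$-dimension
at most~$1$.
 The group $H^2$ of its maximal pro-$l$ Galois group injects into
that of the absolute Galois group, so the former group is free.

 Part~(c): put $V=H^1(F)$, and let $\Gamma^*V$ be the divided power
algebra.
 The spaces $\Tor^{\Lambda^*V}(H^*(F),\Z/l)$ are computed by
the complex $\Gamma^*V\otimes H^*(F)$ with the differential
$d(P\otimes w)=\sum_s D_sP\otimes sw$.
 Here $s$ runs over a basis of $V$ and $D_s$ are the dual derivations.
 Since $H^3(F)=0$, we have to show that
$$
 d\colon\Gamma^{i+1}V\otimes H^1(F)\longrightarrow
 \Gamma^iV\otimes H^2(F)
$$
is surjective for all $i\ge0$.

 Let $\xi\in\Gamma^iW\otimes H^2(F)$, where $W\subset V$ is
finite-dimensional, and let $T$ be the finite set of points ramified
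in $L=F(\sqrt[l]W)$.
 Given $x\in T$, choose a basis of $W$ with $v_x(s_0)=1$ and
$v_x(s)=0$ in $\Z/l$ for the other basis vectors.
 If $w$ is a unit at $x$ and $Q\in\Gamma^{i+1}W$, then the residue of
$d(Q\otimes w)$ at $x$ is $D_{s_0}Q\otimes w(x)$.
 The map $D_{s_0}\colon\Gamma^{i+1}W\to\Gamma^iW$ is surjective, and
$w$ can be given any nonzero value at $x$ and the value~$1$ at the other
points of~$T$.
 So, subtracting a boundary, we can assume that $\xi$ is a sum of
tensors $P\otimes\alpha$ with $P\in\Gamma^iW$ and $\d_x\alpha=0$ for
all $x\in T$.

 Outside $T$, all the local units are norms from~$L$.
 Thus there is $n\in N_{L/F}(L^*)$ which is a unit with reduction
$\d_x\alpha$ wherever $\d_x\alpha\ne0$.
 As in part~(a), it follows that $\alpha=\{v,n\}$ for some $v\in V$.
 Now $\{s,n\}=0$ for $s\in W$, and the Leibniz rule gives
$d(vP\otimes n)=P\otimes\alpha$.
\end{proof}

\section{Approximation and the Hasse Principle on Stein Surfaces}

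 From now on, $X$ is a connected normal Stein surface and $F=\M(X)$.
 This is the fraction field of~$\cO(X)$.
 Curves, divisors and discrete sets are always closed and locally
finite, but may have infinitely many components.
 For an irreducible curve $C$, we denote by $\M(C)$ the field of
meromorphic functions on its normalization.
 For a point $P$ of a normal surface, $\M_P$ is the field of germs of
meromorphic functions at~$P$.
 Notice that invertible holomorphic germs are $l$-th powers.

 A \emph{model} of $X$ is a connected complex manifold $S$ with a proper
map $S\to X$ which is an isomorphism over the complement of a discrete
set.
 One has $\M(S)=F$.
 The singularities of a normal surface, and of a curve on it, form
a discrete set and can be resolved one point at a time~\cite{BHPV}.
 So any finite set of elements of $F^*$ has its divisors supported in
a simple normal crossing divisor $D$ on some model, which can be chosen
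to dominate a given one.
 The double points of $D$ will be called its \emph{nodes}.

 A finite extension $E/F$ is generated by a root of a monic polynomial
over~$\cO(X)$.
 Normalizing the zero set of this polynomial in $X\times\C$, one obtains
a connected normal Stein surface with the function field~$E$.
 So the class~(S) is closed under finite extensions.
 In the same way one defines the normalization $Y\to S$ of a model
in~$E$.

\begin{lem} \label{approximation}
 Let $Y$ be a connected normal surface finite over a model~$S$.
 Let $\Delta$ be a Cartier divisor, $\Sigma$ a discrete set, and
$\Gamma$ a smooth curve on $Y$, possibly empty or disconnected, with no
component in the support of~$\Delta$.
 Let $\phi$ be a meromorphic function on $\Gamma$, nonzero on each
component, such that $\dv\phi$ and $\Delta|_\Gamma$ agree at the points
of\/ $\Sigma\cap\Gamma$.
 Then there is $z\in\M(Y)^*$ such that $\dv z=\Delta$ near\/ $\Sigma$
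and $z|_\Gamma=\phi$.
\end{lem}

\begin{proof}
 We can assume that $\Sigma$ is nonempty.
 Let $W=\Gamma\cup\Sigma$, with the ideal sheaf~$\mathcal I$.
 The intersection form on each exceptional fiber $S_x$ of $S\to X$ is
negative definite, so $S_x$ supports a divisor $Z_x$ with $\cO(-Z_x)$
ample on~$S_x$.
 Let $\mathcal L$ be the pull-back to $Y$ of $\cO_S(-\sum_xm_xZ_x)$.
 Choose each $m_x$ so large that the first higher direct images on $X$
of $\mathcal I\otimes\mathcal L$ and
$\mathcal I\otimes\mathcal L(-\Delta)$ vanish at~$x$.
 This is possible by the relative form of Serre's vanishing
theorem~\cite[Chapter~IV]{BS}.
 Over the other points of $X$, the map $Y\to X$ is finite.
 By Cartan's theorem~B, both sheaves have zero $H^1$ on~$Y$.
 Hence the sections of $\mathcal L$ and of $\mathcal L(-\Delta)$ over
$W$ extend to~$Y$.

 View $\phi$ as a meromorphic section of $\cO(-\Delta)|_\Gamma$.
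 It is invertible at $\Sigma\cap\Gamma$.
 There is a section $t$ of $\mathcal L|_\Gamma$, nonzero on each
component and at each point of $\Sigma\cap\Gamma$, such that
$s=\phi t$ is holomorphic.
 On the noncompact components this is the Weierstrass theorem.
 The compact components lie over the exceptional fibers, finitely many
over each, and for them it suffices to have taken the $m_x$ large enough.
 Give $s$ and $t$ nonzero values at the remaining points of $\Sigma$,
extend them to $Y$, and put $z=s/t$.
\end{proof}

 In particular, an irreducible curve $C$ on a model defines a discrete
valuation $v_C$ of $F$ with the value group $\Z$ and the residue field
$\M(C)$: apply the lemma on a model where $C$ is smooth.
 We denote the residue map by~$\d_C$.

 Suppose that the model maps onto a normal surface and that $C$ is
contracted to a point~$P$.
 The field of meromorphic germs along $C$ contains $\M_P$, and has
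the same value group and residue field as~$F$.
 Therefore,
\begin{equation} \label{contracted}
 \text{\em the field $\M_P$ embeds into the completion of $F$ at~$v_C$,}
\end{equation}
compatibly with the global meromorphic functions on that surface.

 For the next proposition, compare~\cite{CTOP,Ben}.
 We include a direct proof.

\begin{prop} \label{stein-hasse}
 Let $S$ be a model and $\alpha\in H^2(F)$.
 If $\d_C\alpha=0$ for all irreducible curves $C\subset S$, then
$\alpha=0$.
\end{prop}

\begin{proof}
 Represent $\alpha$ by a central simple $F$-algebra $R$ of degree~$r$.
 Choose a basis of $R$ containing~$1$ and having holomorphic structure
constants.
 It spans a sheaf of algebras $\cA_0$ on $S$, which is an Azumaya
algebra outside the zero set of its discriminant~$\delta$.

 Let $C$ be a component of this zero set and $O_C\subset F$ its
valuation ring.
 As $\d_C\alpha=0$, the class $\alpha$ comes from $\Br(O_C)$, so
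the maximal $O_C$-orders in $R$ are Azumaya algebras~\cite{AG}.
 Choose a maximal order $R_C$ containing our basis, and an $O_C$-basis
of~$R_C$.
 Let $\cA\subset\delta^{-1}\cA_0$ consist of the sections whose
coordinates in the basis of $R_C$ have no pole along $C$, for every~$C$.

 The condition imposed by one curve $C$ defines the kernel of a map
from $\delta^{-1}\cA_0$ to a sheaf of the form
$(\cO(Z)/\cO(Z-mC))^{r^2}$.
 The curves $C$ form a locally finite family.
 So $\cA$ is coherent and $\delta^{-1}\cA_0/\cA$ has no sections
supported at a point.
 Since $S$ is a smooth surface, $\cA$ is locally free.
 Outside a discrete set, $\cA$ is closed under multiplication and
the map $\cA\otimes\cA^{\mathrm{op}}\to\mathcal End(\cA)$ is bijective.
 By Hartogs' theorem, both statements hold everywhere.
 Thus $\cA$ is an Azumaya algebra on~$S$.

 The fibers of $S\to X$ are connected and of dimension at most~$1$,
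so the Leray spectral sequence and theorem~B give $H^2(S,\cO)=0$.
 The higher direct images of $\Z$ have discrete support and vanish in
the degrees~$\ge3$.
 Moreover, $H^3(X,\Z)=0$, as $X$ has the homotopy type of
a two-dimensional complex~\cite{Ham}.
 Hence $H^3(S,\Z)=0$, and the exponential sequence gives
$H^2(S,\cO^*)=0$.

 It follows that $\cA\simeq\mathcal End(\mathcal E)$ for a vector bundle
$\mathcal E$ of rank~$r$.
 By Cartan's theorem~A for its direct image on $X$, this bundle has
a nonzero section.
 Its meromorphic sections therefore form a nonzero $R$-module of
dimension at most~$r$ over $F$, and $R$ is split.
\end{proof}

 The same argument in dimension one shows that $\Br\M(C)=0$ for any
connected noncompact Riemann surface~$C$.
 Indeed, all the residue fields are $\C$, and $H^2(C,\cO^*)=0$.
 For compact $C$, this is Tsen's theorem.
 So the norm map is surjective for every cyclic extension of~$\M(C)$.

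\section{Norms Generate the Brauer Group of a Stein Surface}

 Part~(a) of the Main Theorem in the case~(S) follows from
Theorem~\ref{criterion} and the next result, which is the main step of
the paper.

\begin{thm} \label{stein-norms}
 For any $a\in F^*$ which is not an $l$-th power, every class in
$H^2(F)$ is a sum of at most~$l$ symbols $\{n,c\}$ with $\{a,n\}=0$.
\end{thm}

 Fix~$a$.
 If $C$ is an irreducible curve on a model and $v_C(h)$ is divisible
by~$l$, write $\bar h_C\in H^1(\M(C))$ for the restriction of $hg^{-l}$
to $C$, where $v_C(g)=v_C(h)/l$.
 The group $H^1(\M(C))$ will be written additively.
 Its elements have an order $\ord_P\in\Z/l$ at every point $P$ of
the normalization of~$C$.

 Call the curve $C$ \emph{ramified} if $v_C(a)$ is prime to~$l$.
 Otherwise, call it \emph{split} if $\bar a_C=0$ and \emph{inert} if
$\bar a_C\ne0$.
 If $\{a,n\}=0$ and $C$ is inert, then $v_C(n)$ is divisible by~$l$,
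as one sees by taking the residue.
 In this case,
\begin{equation} \label{inert-residue}
 \d_C\{f,n\}=v_C(f)\,\bar n_C \qquad\text{for all $f\in F^*$.}
\end{equation}

 A pair $(S,D)$ consisting of a model and a simple normal crossing
divisor is \emph{adapted} to $\alpha\in H^2(F)$ if $D$ supports
the divisor of~$a$ and the divisors of all the entries in some
expression of $\alpha$ as a sum of symbols.
 Then $\alpha$ vanishes over $\M_P$ unless $P$ is a node.
 At a node $P$ of two components $C=\{x=0\}$ and $C'=\{x'=0\}$, we have
\begin{equation} \label{node}
 \alpha=m_P\{x,x'\}\quad\text{over $\M_P$,}\qquad
 m_P=\ord_P\d_C\alpha.
\end{equation}
 If $C$ is not ramified, then $\ord_P\bar a_C=v_{C'}(a)$ in $\Z/l$.
 In particular, a split component of $D$ never meets a ramified one.

 Let us say that $\alpha$ is \emph{balanced} if, for every inert curve
$C$ on every model, there is a nonzero $k_C\in\Z/l$ such that
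\begin{equation} \label{balanced}
 \ord_P\d_C\alpha\in\{\,0,\ k_C\ord_P\bar a_C\,\}
 \qquad\text{whenever $\ord_P\bar a_C\ne0$.}
\end{equation}
 The condition at $C$ certainly holds if $\d_C\alpha$ is a multiple
of~$\bar a_C$.
 Theorem~\ref{stein-norms} is the combination of the following two
propositions.

\begin{prop} \label{balancing}
 For any $\alpha\in H^2(F)$, there are $f_k$, $n_k\in F^*$ with
$\{a,n_k\}=0$ such that the class
$\alpha'=\alpha-\sum_{k=1}^{l-1}k\{f_k,n_k\}$ is balanced.
\end{prop}

\begin{proof}
 Start with a pair adapted to $\alpha$, and call the inert components
of its divisor \emph{old}.
 For each node $P$ of an old curve $C$ and a ramified curve $C'$, put
$$
 \iota_P=\ord_P\d_C\alpha\,/\,\ord_P\bar a_C\in\Z/l.
$$
 Blow up $l$ times over $P$, each time at the point lying on the strict
transform of~$C'$.
 This produces a chain $C,E_1,\dots,E_l,C'$ with
$v_{E_j}(a)\equiv jv_{C'}(a)\pmod l$.
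 So the curves $E_1,\dots,E_{l-1}$ are ramified and $E_l$ is inert.
 Let $(S,D)$ be the pair obtained by doing this at all such nodes, and
let $B\subset S$ be the union of the ramified curves.
 Then $T_P=E_1\cup\dots\cup E_{l-1}$ is a connected component of~$B$.

 Using Lemma~\ref{approximation}, choose successively
$f_1,\dots,f_{l-1}\in F^*$ having order~$1$ along the old curves and
order~$0$ along the other components of $D$, so that no curve outside
$D$ occurs in two of the divisors $\dv f_k$.
 For this, include in $\Sigma$ one point of each component of $D$, and
one point outside $D$ on each other component of the preceding divisors.

 The set $\Sigma_k=B\cap\operatorname{Supp}(\dv f_k)$ is discrete.
 For each component $C$ of $B$, choose an integer
$w_C\equiv v_C(a)\pmod l$.
 Take it negative if $C$ lies in some $T_P$ with $\iota_P=k$, and
positive otherwise.
 By Lemma~\ref{approximation}, there is $u_k\in F^*$ such that
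$\dv(au_k^l)=\sum_Cw_CC$ near~$\Sigma_k$.
 Put
$$
 n_k=1-au_k^l.
$$
 Then $\{a,n_k\}=0$ by the Steinberg relation.
 The sign of $w_C$ is constant on each connected component of~$B$.
 So at a point $Q\in\Sigma_k$, either $au_k^l$ or its inverse is
holomorphic and vanishes.
 Hence, modulo $\M_Q^{*l}$,
\begin{equation} \label{switch}
 n_k\equiv
 \begin{cases}
  a&\text{if $Q\in T_P$ for some $P$ with $\iota_P=k$,}\\
  1&\text{for all the other points $Q\in\Sigma_k$.}
 \end{cases}
\end{equation}

 Let us check~\eqref{balanced} for $\alpha'$ and an inert curve~$C$.
 We can assume that $C$ lies on a model dominating~$S$.
 By~\eqref{inert-residue},
\begin{equation} \label{new-residue}
 \d_C\alpha'=\d_C\alpha-\sum\nolimits_k k\,v_C(f_k)\,(\bar n_k)_C.
\end{equation}
 There are four cases.

 \emph{The curve $C$ is contracted to a point $Q\in S$.}
 Then $Q\in B$, since otherwise $a\in\M_Q^{*l}$ and $C$ is split
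by~\eqref{contracted}.
 Over $\M_Q$, the class of $a$ is that of a nontrivial monomial, so it
divides $\alpha$ by~\eqref{node}.
 It also divides every $\{f_k,n_k\}$: by~\eqref{switch} if
$Q\in\Sigma_k$, and because $f_k$ is a unit at $Q$ otherwise.
 Thus $a$ divides $\alpha'$ over the completion at $C$, and
$\d_C\alpha'$ is a multiple of~$\bar a_C$.

 \emph{The curve $C$ is one of the curves~$E_l$.}
 Here $\d_C\alpha'=\d_C\alpha$ by~\eqref{new-residue}.
 This is a multiple of $\bar a_C$, as $a$ divides $\alpha$ over $\M_P$
at the original node~$P$.

 \emph{The curve $C$ is old.}
 The points where $\bar a_C$ has a nonzero order are the points
$C\cap T_P$, and they belong to all the sets~$\Sigma_k$.
 By~\eqref{switch} and~\eqref{new-residue}, the order of $\d_C\alpha'$
at such a point is $\ord_P\d_C\alpha-\iota_P\ord_P\bar a_C=0$.

 \emph{The curve $C$ comes from a curve on $S$ outside~$D$.}
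 Then $\d_C\alpha=0$, and $v_C(f_k)\ne0$ for at most one~$k$.
 So $\d_C\alpha'$ is zero or equal to $\mu(\bar n_k)_C$ for this~$k$,
where $\mu\in\Z/l$ is nonzero.
 A point where $\bar a_C$ has a nonzero order maps into $B$, hence
into~$\Sigma_k$.
 By~\eqref{switch}, the condition~\eqref{balanced} holds with
$k_C=\mu$.
\end{proof}

\begin{prop} \label{splitting}
 Any balanced class $\alpha\in H^2(F)$ is a symbol $\{n,c\}$ with
$\{a,n\}=0$.
\end{prop}

\begin{proof}
 Take a pair adapted to~$\alpha$.
 Blow up all the nodes at which an inert component meets an inert or
a split one, and then repeat this operation once more.
 The exceptional curves are split, by~\eqref{contracted}.
 In the resulting pair $(S,D)$, the inert components are pairwise
disjoint, and each split component meets their union in at most
one point.

 To each split component $C'$ assign an integer $\nu_{C'}$ prime to~$l$.
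 If $C'$ meets an inert component $C$ at a node $P$ with $m_P\ne0$,
require that
$$
 \nu_{C'}\equiv k_C^{-1}\ord_P\d_C\alpha\pmod l.
$$
 Otherwise, put $\nu_{C'}=1$.

 Let $\rho\colon Y\to S$ be the normalization in $E=F(\sqrt[l]a)$,
and let $\sigma$ generate its Galois group.
 The map $\rho$ is a local isomorphism over a neighborhood of any split
component $C'$, and $\rho^{-1}(C')$ consists of $l$ disjoint copies
of~$C'$.
 Choose one copy $\widetilde C'$, and put
$\Delta=\sum_{C'}\nu_{C'}\widetilde C'$.
 This is a Cartier divisor.
 For an inert component $C$, the curve $\widetilde C=\rho^{-1}(C)$ is
connected and smooth.
 Indeed, over a node of $C=\{x=0\}$ and a ramified curve $\{x'=0\}$,
the functions $x$ and $\sqrt[l]{x'}$ are coordinates on~$Y$.
 Let $\Sigma_0\subset S$ consist of all the nodes with $m_P\ne0$,
together with one point other than a node on each split or ramified
component.
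 Put $\Sigma=\rho^{-1}(\Sigma_0)$.

 We claim that for every inert component $C$ there is
$\phi_C\in\M(\widetilde C)^*$ such that
\begin{equation} \label{norm-on-curve}
 N(\phi_C)=k_C^{-1}\d_C\alpha-\bar a_C\quad\text{in $H^1(\M(C))$,}
\end{equation}
and $\dv\phi_C$ agrees with $\Delta|_{\widetilde C}$ on
$\Sigma\cap\widetilde C$.
 The norm map being surjective, the equation~\eqref{norm-on-curve} has
a solution.
 Let $P\in\Sigma_0\cap C$ lie on a second component~$C'$.
 If $C'$ is ramified, the right-hand side of~\eqref{norm-on-curve} has
order~$0$ at~$P$, by~\eqref{balanced} and because $m_P\ne0$.
 If $C'$ is split, it has order~$\nu_{C'}$.
 In both cases the divisor $\dv\phi_C-\Delta|_{\widetilde C}$ has total
multiplicity divisible by~$l$ on the fiber over~$P$.
 On a Riemann surface, the orders of a meromorphic function can be
prescribed on any discrete set.
 So, multiplying $\phi_C$ by an element of $\M(C)^*$, we can make all
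these total multiplicities zero.
 Multiplying further by a function of the form $\sigma(\psi)/\psi$,
we can make the divisor itself vanish on these fibers.
 Neither operation affects~\eqref{norm-on-curve}, and the claim is proved.

 Lemma~\ref{approximation} now provides $z\in E^*$ with $\dv z=\Delta$
near $\Sigma$ and $z|_{\widetilde C}=\phi_C$ for all the inert
components~$C$.
 Put $n=aN_{E/F}(z)$.
 Then $\{a,n\}=0$, since $-1$ is an $l$-th power.
 By construction,
\begin{enumerate}
\item[(i)] $v_C(n)$ is prime to~$l$ for all the split and ramified
components of~$D$;
\item[(ii)] $\d_C\alpha=k_C\bar n_C$ for all the inert components of~$D$;
\item[(iii)] at a node with $m_P\ne0$, the function $n$ is a unit times
$x^ix'^j$, where $i$ and~$j$ are not both divisible by~$l$.
\end{enumerate}
 In~(iii) we use that two inert components do not meet.

 Let $F'=F(\sqrt[l]n)$, and let $S'$ be a model for $F'$
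dominating~$S$.
 Consider an irreducible curve on~$S'$.
 If its image in $S$ is a curve, then the residue of $\alpha_{F'}$
along it vanishes by~(i), by~(ii), or because the image is not in~$D$.
 If its image is a point $P$, then $\alpha$ vanishes over
$\M_P(\sqrt[l]n)$ by~\eqref{node} and~(iii), so the residue vanishes
by~\eqref{contracted}.
 Proposition~\ref{stein-hasse} for the field $F'$ gives
$\alpha_{F'}=0$.
 Thus $\alpha=\{n,c\}$.
\end{proof}

\section{Radicals Split the Brauer Group of a Stein Surface}

 As in the case~(P), part~(b) of the Main Theorem follows from
the next statement.
 The argument is close to the one used in~\cite{FS,CTOP} for
two-dimensional Henselian local rings.

\begin{thm}
 Let $E/F$ be an extension of degree $d<l^m$, and let
$\alpha\in H^2(E)$.
 Then $\alpha$ vanishes over $E(\sqrt[l^m]c)$ for some $c\in F^*$.
\end{thm}

\begin{proof}
 Write $\alpha$ as a sum of symbols.
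 Choose a model $S$ of $X$ and a simple normal crossing divisor $D$ on
it such that the normalization $Y\to S$ in $E$ is unramified outside
$D$, and the entries of the symbols are invertible outside
the preimage of~$D$.
 By Lemma~\ref{approximation}, there is $c\in F^*$ of order~$1$ along
each component of $D$, with $\dv c=D$ near the nodes.
 Put $E'=E(\sqrt[l^m]c)$.
 By Proposition~\ref{stein-hasse}, it suffices to show that
$\alpha_{E'}$ has zero residue along every curve $C'$ on a model for
$E'$ dominating~$Y$.

 Suppose first that $C'$ maps onto a curve $C\subset Y$.
 If $C$ is not over $D$, the residue is zero already for~$E$.
 Otherwise $1\le v_C(c)\le d<l^m$, so the ramification index of $C'$
over $C$ is divisible by~$l$.

 Suppose now that $C'$ maps to a point $y\in Y$ over $P\in S$.
 Choose coordinates $x$, $x'$ at $P$ such that $D$ lies in $\{xx'=0\}$
near~$P$.
 The germ $(Y,y)$ is a quotient of the germ with the coordinates
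$\sqrt[N]x$, $\sqrt[N]{x'}$ by a subgroup of $\mu_N^2$, for
some~$N$ \cite[Section~III.5]{BHPV}.
 The invariant Laurent monomials form a lattice $\Lambda$ containing
$\langle x,x'\rangle$ with index at most~$d$.
 Near $y$, each entry of our symbols is a unit times an element
of~$\Lambda$.
 If $P$ is not a node, these elements lie in a subgroup of rank at
most~$1$, and $\alpha$ vanishes over~$\M_y$.

 If $P$ is a node, then over $\M_y$ the class $\alpha$ comes from
the exterior square of the two-dimensional space $\Lambda/\Lambda^l$.
 Write $xx'=\lambda^{l^j}$ with $\lambda\in\Lambda\setminus\Lambda^l$.
 Then $\lambda$ divides~$\alpha$.
 As $xx'$ is primitive in $\langle x,x'\rangle$, we have $l^j\le d$,
so $j<m$.
 Since $c$ is a unit times $xx'$, the field $\M_y(\sqrt[l^m]c)$
contains $\sqrt[l]\lambda$, and therefore splits~$\alpha$.
 In both cases, the residue along $C'$ vanishes by~\eqref{contracted}.
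\end{proof}

\begin{rem} \label{algebraic}
 The obstacle to treating function fields of complex algebraic surfaces
by this method is Proposition~\ref{stein-hasse}.
 A smooth projective surface with $H^2(\cO)\ne0$ has nonzero unramified
Brauer classes of order~$l$.
 Even for $F=\C(x,y)$, the surface with the function field
$F(\sqrt[l]n)$ is of this kind for most~$n$.
 The construction in Proposition~\ref{splitting} controls only
the residues of $\alpha$ on this surface, and so it does not show that
$\alpha$ vanishes there.
\end{rem}

\end{document}
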